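\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Fatou's theorem and non-tangential limits]{Fatou's theorem and non-tangential \\ limits of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We study boundary limits of vertical limit functions in $H^p$ spaces of Dirichlet series when each prime is given its own complex variable. For $1\leq p<\infty$, we prove that a bounded set of directions spans a cone in which Fatou's theorem holds if and only if the set has type $2$. This solves the non-tangential case of a problem of Saksman and Seip, up to the aperture of the cone. For bounded Dirichlet series the aperture plays no role, and Fatou's theorem holds in the cone spanned by a family of sets of primes if and only if the family has finite Vapnik--Chervonenkis dimension.
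\end{abstract}

\maketitle

\section{Introduction}
The Hardy space $\mathscr{H}^p$, where $1\leq p<\infty$, is obtained by completing the Dirichlet polynomials $f(s)=\sum_{n=1}^N a_n n^{-s}$ with respect to
\[\|f\|_p = \left(\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^T |f(it)|^p\,dt\right)^{1/p},\]
and $\mathscr{H}^\infty$ consists of the Dirichlet series that are bounded and analytic in the right half-plane $\mathbb{C}_0$. Let $p_1<p_2<\cdots$ be the primes. We view a point $\chi$ of the torus $\mathbb{T}^\infty$ as the completely multiplicative function with $\chi(p_j)=\chi_j$, and we write $m_\infty$ for the Haar measure. Because the Kronecker flow $\mathfrak{p}^{-i\tau}=(p_j^{-i\tau})_{j\geq1}$ is ergodic, the map that sends $f$ to $f^\ast(\chi)=\sum_n a_n\chi(n)$ identifies $\mathscr{H}^p$ with $H^p(\mathbb{T}^\infty)$. See \cite{Bayart2002,HLS1997}.

Brevig and Kouroupis \cite[Theorems~2 and~4]{BK2025} showed that, for almost every $\chi$, the vertical limit function $f_\chi(s)=\sum_n a_n\chi(n)n^{-s}$ is continued to $\mathbb{C}_0$ by the Poisson integral
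\begin{equation}\label{eq:flowpoisson}
	f_\chi(\sigma+it)=\int_{-\infty}^\infty f^\ast(\chi\mathfrak{p}^{-i\tau})\,\frac{\sigma}{\sigma^2+(t-\tau)^2}\,\frac{d\tau}{\pi},
\end{equation}
and they deduced that $f_\chi(\sigma)\to f^\ast(\chi)$ as $\sigma\to0^+$. The case $p=\infty$ of this version of Fatou's theorem is due to Saksman and Seip \cite{SS2009}. Seen from the polydisc, it says that $\chi$ may be approached along the curve $(\chi_jp_j^{-\sigma})_{j\geq1}$.

On a finite-dimensional polydisc there is no need to single out a curve, since functions in $H^p$ have non-tangential limits almost everywhere \cite[Chapter~XVII]{Zygmund}. The situation in infinitely many variables is different. Aleman, Olsen, and Saksman \cite{AOS2019} proved Fatou's theorem along the curve $(\chi_jr^j)_{j\geq1}$, but they also found bounded functions for which other radial approaches fail almost everywhere. This led Saksman and Seip \cite[Problem~2.7]{SS2016} to ask for general conditions on a radial or non-tangential approach under which Fatou's theorem holds in $H^p(\mathbb{T}^\infty)$. Recently Sun, Zu, and Lu \cite{SZL2026} obtained convergence along radial approaches that are fixed in advance and monotone in each coordinate. They also showed that convergence can fail if the radii are only assumed to decrease with the index of the coordinate.

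These positive results concern one prescribed path. Our aim is to decide in which directions the path can be widened to a cone. To this end, we give each prime its own variable. If $f$ is in $\mathscr{H}^p$ and $\bs=(s_j)_{j\geq1}$ is a sequence in $\mathbb{C}_0$, then we set
\[f^{(d)}_\chi(\bs)=\sum_{n=p_1^{\alpha_1}\cdots p_d^{\alpha_d}} a_n\chi(n)\,p_1^{-\alpha_1s_1}\cdots p_d^{-\alpha_ds_d}.\]
This series converges absolutely, as $|a_n|\leq\|f\|_p$. We let $f_\chi(\bs)$ be its limit as $d\to\infty$, whenever the limit exists. For a constant sequence $\bs=(s,s,\ldots)$ we recover \eqref{eq:flowpoisson} at almost every $\chi$.

\begin{definition}
	Let $U$ be a nonempty bounded subset of $\ell^\infty$. A number $\varepsilon>0$ is an \emph{aperture} for $U$ if $\inf_{u\in U}\inf_{j\geq1}\mre(1+\varepsilon u_j)>0$. The corresponding \emph{cone} is
	\[\Gamma_\varepsilon(U)=\{\sigma(1+\varepsilon u)\,:\,\sigma>0,\ u\in U\},\]
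	where $1$ is the constant sequence. We say that \emph{Fatou's theorem holds for $\mathscr{H}^p$ in $\Gamma_\varepsilon(U)$} if, for every $f$ in $\mathscr{H}^p$ and almost every $\chi$, the function $f_\chi$ is defined throughout the cone and
	\[\lim_{\sigma\to0^+}\sup_{u\in U}\big|f_\chi(\sigma(1+\varepsilon u))-f^\ast(\chi)\big|=0.\]
\end{definition}

The real parts of the $u_j$ allow the radii to differ from those of the curve, and the imaginary parts allow the arguments to move. The direction $u$ may depend on both $\chi$ and $\sigma$, and no monotonicity is assumed.

The answer is expressed through the quantity
\[K(U)=\sup\bigg\{\E\sup_{u\in U}\Big|\sum_j \epsilon_jc_ju_j\Big|\,:\,\sum_jc_j^2\leq1\bigg\},\]
where $(\epsilon_j)$ are independent random signs and $(c_j)$ is a finite real sequence. We say that $U$ has \emph{type $2$} if $K(U)$ is finite. Note that $|u_j|\leq K(U)$ for every $u$ in $U$ and every $j$.

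\begin{theorem}\label{thm:main}
	Let $1\leq p<\infty$ and let $U$ be a nonempty bounded subset of $\ell^\infty$. Fatou's theorem holds for $\mathscr{H}^p$ in some cone $\Gamma_\varepsilon(U)$ if and only if $U$ has type $2$. More precisely, there are absolute constants $0<c<1$ and $C$ such that the following hold.
	\begin{enumerate}
		\item[(i)] If $\varepsilon K(U)\leq c$, then Fatou's theorem holds for $\mathscr{H}^p$ in $\Gamma_\varepsilon(U)$ and
		\[\int_{\mathbb{T}^\infty}\sup_{\bs\in\Gamma_\varepsilon(U)}|f_\chi(\bs)|^p\,dm_\infty(\chi)\leq C\|f\|_p^p.\]
		\item[(ii)] If $K(U)=\infty$ and $\varepsilon$ is any aperture, then there is a Dirichlet series $f$, belonging to $\mathscr{H}^q$ for every $q<\infty$, such that
		\[\limsup_{\sigma\to0^+}\sup_{u\in U}|f_\chi(\sigma(1+\varepsilon u))|=\infty\]
		for almost every $\chi$.
	\end{enumerate}
\end{theorem}

The criterion is often easy to check. The unit ball of $\ell^q$ has type $2$ precisely when $q\leq2$. The box $\{u:|u_j|\leq b_j\}$, which describes a product of discs about each point of the curve, has type $2$ precisely when $\sum_jb_j^2<\infty$. However, the directions need not be small at infinity. Summation by parts and Doob's inequality give $K(U)\leq2$ for the set of all $u$ with
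\[\sup_{j\geq1}|u_j|+\sum_{j=1}^\infty|u_{j+1}-u_j|\leq1.\]

The proof of (i) starts from the Poisson integral on the polydisc, which resembles \eqref{eq:flowpoisson}. We run the Kronecker flow for an independent, Poisson distributed time at each prime. The derivative in the direction $u$ then becomes the expectation of a sum with one term for each prime. By the invariance of $m_\infty$, the terms may be treated as independent, and this is where type $2$ enters. I have modelled this step on the argument of Ivanisvili, van Handel, and Volberg \cite{IHV2020} for the discrete cube. We iterate it to control derivatives of every order, and we combine the different scales by the ergodic theorem.

For bounded Dirichlet series, the restriction on the aperture can be removed.

\begin{theorem}\label{thm:bounded}
	If $U$ has type $2$, then Fatou's theorem holds for $\mathscr{H}^\infty$ in $\Gamma_\varepsilon(U)$ for every aperture $\varepsilon$.
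\end{theorem}

Suppose next that $\mathscr{A}$ is a nonempty family of sets of primes and that
\[U_{\mathscr{A}}=\big\{(\mathbf{1}_A(p_j))_{j\geq1}\,:\,A\in\mathscr{A}\big\}.\]
At a point of $\Gamma_\varepsilon(U_{\mathscr{A}})$, the primes in some set $A$ have the abscissa $(1+\varepsilon)\sigma$ and the others have the abscissa $\sigma$. A finite set $I$ is \emph{shattered} by $\mathscr{A}$ if each of its subsets is of the form $A\cap I$ with $A$ in $\mathscr{A}$. The \emph{Vapnik--Chervonenkis dimension} of $\mathscr{A}$ is the supremum of the sizes of the shattered sets. It is known that $U_{\mathscr{A}}$ has type $2$ if and only if this dimension is finite (see \cite{Pisier1984} or \cite[Section~14.3]{LT1991}).

\begin{theorem}\label{thm:vc}
	Let $\varepsilon>0$. Fatou's theorem holds for $\mathscr{H}^\infty$ in $\Gamma_\varepsilon(U_{\mathscr{A}})$ if and only if $\mathscr{A}$ has finite Vapnik--Chervonenkis dimension.
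\end{theorem}

Taking $\mathscr{A}$ to be the family of all sets of primes, we see that the most direct analogue of restricted non-tangential convergence is false.

\begin{corollary}
	For every $\varepsilon>0$, Fatou's theorem fails for $\mathscr{H}^\infty$ in the region of real sequences $\bs$ with $\sigma\leq s_j\leq(1+\varepsilon)\sigma$ for all $j$, as $\sigma\to0^+$.
\end{corollary}

Our proofs use no property of the numbers $\lambda_j=\log p_j$ other than their positivity. The results therefore hold for cones about any curve $(\chi_jr^{\lambda_j})_{j\geq1}$ with $\lambda_j>0$, including the curve of \cite{AOS2019}.

Some questions are left open. We do not know whether Theorem~\ref{thm:main}~(i) holds for every aperture when $p<\infty$, and for $p=\infty$ we have a necessary and sufficient condition only for the sets $U_{\mathscr{A}}$. Our results also say nothing about approaches that leave every cone, so they do not contain those of \cite{SZL2026}.

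\subsection*{Organization} Section~\ref{sec:maximal} is devoted to a maximal inequality for Poisson integrals, from which Theorem~\ref{thm:main}~(i) and Theorem~\ref{thm:bounded} are deduced. The counterexamples needed for Theorem~\ref{thm:main}~(ii) and Theorem~\ref{thm:vc} are constructed in Section~\ref{sec:counter}.

\section{A maximal inequality for Poisson integrals}\label{sec:maximal}
In what follows, $g_j$ and $g_j'$ are independent standard real Gaussian variables, and $C$ is an absolute constant that may change from line to line. We need three standard facts, all of which can be found in \cite[Chapters~3, 4, and~6]{LT1991}.
\begin{enumerate}
	\item[(a)] If $X$ and $Y$ are centered real Gaussian processes with the same index set and $\E|X_a-X_b|^2\leq\E|Y_a-Y_b|^2$ for all $a$ and $b$, then $\E\sup_aX_a\leq\E\sup_aY_a$. This is the Sudakov--Fernique inequality.
	\item[(b)] For vectors $x_j$ in a normed space, $\E\|\sum_j\epsilon_jx_j\|\leq C\,\E\|\sum_jg_jx_j\|$ and $\E\|\sum_jg_jx_j\|^2\leq C(\E\|\sum_jg_jx_j\|)^2$.
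	\item[(c)] If $Z_j$ are independent bounded random vectors of mean zero in a finite-dimensional normed space, independent of $(g_j)$, then $\E\|\sum_jZ_j\|^2\leq C\,\E\|\sum_jg_jZ_j\|^2$.
\end{enumerate}
By writing $g_j=\epsilon_j|g_j|$ and conditioning on the moduli, we also find that
\begin{equation}\label{eq:gaussK}
	\E\sup_{u\in U}\Big|\sum_jg_jc_ju_j\Big|\leq K(U)\Big(\sum_jc_j^2\Big)^{1/2}.
\end{equation}

We begin with a vector-valued form of \eqref{eq:gaussK}. The proof follows the usual proof of Chevet's inequality (see \cite[Section~3.3]{LT1991}).

\begin{lemma}\label{lem:product}
	Let $W$ be a set of real sequences with $K(W)\leq K$. If $x_1,\ldots,x_d$ are vectors in a complex normed space, then
	\[\E\sup_{a\in W}\Big\|\sum_{j=1}^dg_ja_jx_j\Big\|^2\leq CK^2\bigg(\E\Big\|\sum_{j=1}^dg_jx_j\Big\|^2+\sum_{j=1}^d\|x_j\|^2\bigg).\]
\end{lemma}
\begin{proof}
	Let $B$ be the set of vectors $b=(\mre\phi(x_j))_{j=1}^d$, where $\phi$ is a linear functional of norm at most $1$. For $(a,b)$ in $W\times B$, put
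	\[X_{a,b}=\sum_jg_ja_jb_j,\qquad Y_{a,b}=\sqrt2K\sum_jg_jb_j+\sqrt2\sum_jg_j'a_j\|x_j\|.\]
	Since $|a_j|\leq K$ and $|b_j|\leq\|x_j\|$, we have
	\[|a_jb_j-a_j'b_j'|^2\leq2K^2|b_j-b_j'|^2+2\|x_j\|^2|a_j-a_j'|^2.\]
	Hence (a) applies, and together with \eqref{eq:gaussK} it gives
	\[\E\sup_{a\in W}\Big\|\sum_jg_ja_jx_j\Big\|\leq\sqrt2K\,\E\Big\|\sum_jg_jx_j\Big\|+\sqrt2K\Big(\sum_j\|x_j\|^2\Big)^{1/2}.\]
	We pass to second moments by (b).
\end{proof}

Let us fix $d$ and work on $\mathbb{T}^d$. No constant will depend on $d$. If $F$ is continuous on $\mathbb{T}^d$ and $s_j=\sigma_j+it_j$ are in $\mathbb{C}_0$, then we define
\[P_{\bs}F(\chi)=\int_{\mathbb{R}^d}F\big(\chi_1p_1^{-i\tau_1},\ldots,\chi_dp_d^{-i\tau_d}\big)\prod_{j=1}^d\frac{\sigma_j}{\sigma_j^2+(t_j-\tau_j)^2}\,\frac{d\tau_j}{\pi}.\]
This is \eqref{eq:flowpoisson} with a separate time for each prime. It is also the ordinary Poisson integral of $F$ at the point $(\chi_jp_j^{-s_j})_{j=1}^d$ of the polydisc. We write $P_\sigma$ when every $s_j$ equals $\sigma$.

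We do not distinguish between a function on $\mathbb{Z}^d$ and the Fourier multiplier it defines. With $\lambda_j=\log p_j$, set
\[D(\alpha)=\sum_{j=1}^d\lambda_j|\alpha_j|,\qquad N_u(\alpha)=\sum_{j=1}^d\lambda_j\big(|\alpha_j|\mre u_j+i\alpha_j\mim u_j\big).\]
Then $P_\sigma=e^{-\sigma D}$ and
\begin{equation}\label{eq:exponential}
	P_{\sigma(1+u)}=e^{-\sigma N_u}P_\sigma.
\end{equation}

The next lemma contains the main step. It carries along an arbitrary family of multipliers, so that it can be applied to its own conclusion.

\begin{lemma}\label{lem:step}
	There is an absolute constant $C_1\geq1$ with the following property. Let $(A_v)_{v\in V}$ and $\psi\geq0$ be multipliers such that
	\begin{equation}\label{eq:hyp}
		\Big\|\sup_{v\in V}|A_vF|\Big\|_2\leq\|\psi F\|_2
	\end{equation}
	for every trigonometric polynomial $F$. If $U$ has type $2$ and $t>0$, then
	\[\Big\|\sup_{u\in U}\sup_{v\in V}|tN_uP_tA_vF|\Big\|_2\leq C_1K(U)\,\big\|(tD)^{1/2}\psi F\big\|_2\]
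	for every trigonometric polynomial $F$.
\end{lemma}
\begin{proof}
	Let $\tau_1,\ldots,\tau_d$ be independent random variables with the density $t/(\pi(t^2+\tau^2))$, and put $\zeta_j=p_j^{-i\tau_j}$. Writing $y_j=t\lambda_j|\alpha_j|$, we have $\E\zeta_j^{\pm\alpha_j}=e^{-y_j}$. Define random multipliers by
	\[\Xi_j(\alpha)=\frac{y_je^{-y_j}}{1-e^{-2y_j}}\big(\zeta_j^{-\alpha_j}-e^{-y_j}\big)\]
	if $\alpha_j\neq0$, and by $\Xi_j(\alpha)=0$ otherwise. They are independent and have mean zero. A direct computation shows that
	\begin{equation}\label{eq:xi}
		\E\big(\zeta^\alpha\,\Xi_j(\alpha)\big)=y_je^{-tD(\alpha)}\qquad\text{and}\qquad\E|\Xi_j(\alpha)|^2\leq\frac{y_j}{2},
	\end{equation}
	where the estimate comes from $y^2/(e^{2y}-1)\leq y/2$.

	Let $W$ be the set of real parts of the sequences in $U$, so that $K(W)\leq K(U)$. If $a$ is in $W$, then the identity in \eqref{eq:xi} yields
	\[tN_aP_tA_vF(\chi)=\E\sum_{j=1}^da_j\,(A_v\Xi_jF)(\chi\zeta).\]
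	We move the supremum and the square inside the expectation. For each fixed $\zeta$, we then use the invariance of the Haar measure $m_d$ to replace $\chi\zeta$ by $\chi$. The result is
	\begin{equation}\label{eq:invariance}
		\Big\|\sup_{a\in W}\sup_{v\in V}|tN_aP_tA_vF|\Big\|_2^2\leq\int_{\mathbb{T}^d}\E\sup_{a\in W}\Big\|\sum_{j=1}^da_jx_j(\chi)\Big\|^2\,dm_d(\chi),
	\end{equation}
	where $x_j(\chi)$ is the vector $((A_v\Xi_jF)(\chi))_{v\in V}$ in $\ell^\infty(V)$.

	For fixed $\chi$, the vector $x_j(\chi)$ depends only on $\tau_j$, has mean zero, and lies in a finite-dimensional space determined by the spectrum of $F$. We apply (c) to the vectors $(a_jx_j(\chi))_{a\in W}$, and then Lemma~\ref{lem:product} for fixed $\zeta$. This bounds the right-hand side of \eqref{eq:invariance} by
	\[CK(U)^2\,\E\bigg(\Big\|\sup_{v\in V}\Big|A_v\sum_{j=1}^dg_j\Xi_jF\Big|\Big\|_2^2+\sum_{j=1}^d\Big\|\sup_{v\in V}|A_v\Xi_jF|\Big\|_2^2\bigg).\]
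	By \eqref{eq:hyp}, Parseval's identity, and \eqref{eq:xi}, each of the two terms has expectation at most
	\[\sum_{\alpha\in\mathbb{Z}^d}\psi(\alpha)^2|\widehat{F}(\alpha)|^2\sum_{j=1}^d\E|\Xi_j(\alpha)|^2\leq\frac12\big\|(tD)^{1/2}\psi F\big\|_2^2.\]
	This takes care of the part of $N_u$ that involves $\mre u$. The part that involves $\mim u$ is estimated in the same way, with $\Xi_j(\alpha)$ replaced by $i\sgn(\alpha_j)\Xi_j(\alpha)$.
\end{proof}

We set $\kappa=1/(4eC_1)$. The entire cross-section of a narrow cone can now be compared with its center.

\begin{lemma}\label{lem:scale}
	If $K(U)\leq\kappa$ and $\sigma>0$, then
	\[\Big\|\sup_{u\in U}\big|P_{\sigma(1+u)}F-P_\sigma F\big|\Big\|_2\leq\big\|(\sigma D)^{1/2}e^{-\sigma D/4}F\big\|_2\]
	for every trigonometric polynomial $F$.
\end{lemma}
\begin{proof}
	Let $m\geq1$ and $t=\sigma/(2m)$. Starting from the identity operator and $\psi=1$, we use Lemma~\ref{lem:step} $m$ times to get
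	\[\Big\|\sup_{u\in U}|(tN_uP_t)^mG|\Big\|_2\leq(C_1\kappa)^m\big\|(tD)^{m/2}G\big\|_2\]
	for every trigonometric polynomial $G$. We choose $G=P_{\sigma/2}F$ and note that
	\[\frac{(\sigma N_u)^m}{m!}P_\sigma F=\frac{(2m)^m}{m!}(tN_uP_t)^mG.\]
	Here $(2m)^m/m!\leq(2e)^m$. Since $y\leq e^y$, we also have
	\[\Big(\frac{x}{2m}\Big)^{m/2}e^{-x/2}\leq x^{1/2}\exp\Big(\frac{(m-1)x}{4m}-\frac{x}{2}\Big)\leq x^{1/2}e^{-x/4}\]
	for $x\geq0$. Using this with $x=\sigma D(\alpha)$, we arrive at
	\[\Big\|\sup_{u\in U}\Big|\frac{(\sigma N_u)^m}{m!}P_\sigma F\Big|\Big\|_2\leq2^{-m}\big\|(\sigma D)^{1/2}e^{-\sigma D/4}F\big\|_2.\]
	It remains to expand the exponential in \eqref{eq:exponential} and sum over $m\geq1$.
\end{proof}

To take the supremum over $\sigma$ as well, we compare with ergodic averages by means of a square function. This device is due to Stein \cite[Chapter~III]{Stein1970}.

\begin{theorem}\label{thm:maximal}
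	If $K(U)\leq\kappa/4$ and $F$ is continuous on $\mathbb{T}^d$, then
	\[\Big\|\sup_{\bs\in\Gamma_1(U)}|P_{\bs}F|\Big\|_2\leq C\|F\|_2.\]
\end{theorem}
\begin{proof}
	Each $P_{\bs}$ is a contraction in the supremum norm, so we may assume that $F$ is a trigonometric polynomial. Put $\sigma_k=(1+\kappa/2)^k$ for $k$ in $\mathbb{Z}$ and
	\[U'=\{\theta+(1+\theta)u\,:\,0\leq\theta\leq\kappa/2,\ u\in U\}.\]
	Every point of $\Gamma_1(U)$ is of the form $\sigma_k(1+u')$ with $u'$ in $U'$, and
	\[K(U')\leq\kappa/2+(1+\kappa/2)K(U)\leq\kappa.\]

	Let $\tau_1,\ldots,\tau_d$ be independent with the density $1/(\pi(1+\tau^2))$. Then
	\[S_\sigma F(\chi):=\frac1\sigma\int_0^\sigma P_\rho F(\chi)\,d\rho=\E\,\frac1\sigma\int_0^\sigma F\big(\chi_1p_1^{-i\rho\tau_1},\ldots,\chi_dp_d^{-i\rho\tau_d}\big)\,d\rho.\]
	For fixed $\tau$, the last integral is an ergodic average along a Kronecker flow. The maximal ergodic theorem in $L^2$, whose constant is the same for all measure-preserving flows, and Minkowski's inequality give
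	\[\Big\|\sup_{\sigma>0}|S_\sigma F|\Big\|_2\leq C\|F\|_2.\]
	Moreover, $P_\sigma-S_\sigma=h(\sigma D)$, where $h(x)=e^{-x}-(1-e^{-x})/x$ satisfies $h(0)=0$ and $|h(x)|\leq\min(x,1/x)$.

	We now write
	\[P_{\sigma_k(1+u')}=S_{\sigma_k}+h(\sigma_kD)+\big(P_{\sigma_k(1+u')}-P_{\sigma_k}\big),\]
	and for the last two terms we bound the supremum over $k$ by the $\ell^2$ norm. In view of Lemma~\ref{lem:scale}, their contribution to the square of the $L^2$ norm is at most
	\[C\sum_{\alpha\in\mathbb{Z}^d}|\widehat{F}(\alpha)|^2\sum_{k\in\mathbb{Z}}\Big(h(\sigma_kD(\alpha))^2+\sigma_kD(\alpha)e^{-\sigma_kD(\alpha)/2}\Big).\]
	The inner sum is bounded by an absolute constant, since $(\sigma_k)$ is a geometric sequence with a fixed ratio.
\end{proof}

The passage from $L^2$ to $\mathscr{H}^p$ rests on subharmonicity. This is why Theorem~\ref{thm:maximal} was needed for functions that are not analytic.

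\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
	We take $c=\kappa/4$ and write $\Gamma=\Gamma_\varepsilon(U)=\Gamma_1(\varepsilon U)$. Consider the lower semicontinuous function
	\[Mf(\chi)=\sup_{d\geq1}\sup_{\bs\in\Gamma}\big|f_\chi^{(d)}(\bs)\big|.\]
	We claim that
	\begin{equation}\label{eq:M}
		\int_{\mathbb{T}^\infty}(Mf)^p\,dm_\infty\leq C\|f\|_p^p.
	\end{equation}

	Suppose first that $f$ is a Dirichlet polynomial, and let $H(\chi)=\sup_{\bs\in\Gamma}|f_\chi(\bs)|^{p/2}$. Subharmonicity in each variable gives
	\[|f_\chi(\bs)|^{p/2}\leq P_{\bs}\big(|f^\ast|^{p/2}\big)(\chi),\]
	so $\|H\|_2^2\leq C\|f\|_p^p$ by Theorem~\ref{thm:maximal}. Subharmonicity in the variables $\chi_j$ with $j>d$ shows that $|f^{(d)}_\chi(\bs)|^{p/2}$ is at most the conditional expectation of $H$ given $\chi_1,\ldots,\chi_d$. Doob's inequality in $L^2$ now yields \eqref{eq:M}. The functionals $f\mapsto f_\chi^{(d)}(\bs)$ are continuous on $\mathscr{H}^p$, so \eqref{eq:M} extends to all of $\mathscr{H}^p$ by Fatou's lemma.

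	Given $f$ in $\mathscr{H}^p$, choose Dirichlet polynomials $f_k$ with $\sum_k\|f-f_k\|_p^p<\infty$. By \eqref{eq:M}, almost every $\chi$ satisfies
	\[M(f-f_k)(\chi)\to0\qquad\text{and}\qquad f_k^\ast(\chi)\to f^\ast(\chi).\]
	Fix such a $\chi$. Since each $f_k$ involves finitely many primes, the sequence $(f_\chi^{(d)})_{d\geq1}$ is uniformly Cauchy on $\Gamma$, and its limit $f_\chi$ differs from $(f_k)_\chi$ by at most $M(f-f_k)(\chi)$. For the polynomial $f_k$, the convergence to $f_k^\ast(\chi)$ as $\sigma\to0^+$ is uniform in $u$. Therefore
	\[\limsup_{\sigma\to0^+}\sup_{u\in U}\big|f_\chi(\sigma(1+\varepsilon u))-f^\ast(\chi)\big|\leq M(f-f_k)(\chi)+|f_k^\ast(\chi)-f^\ast(\chi)|,\]
	and we let $k\to\infty$. The maximal inequality in (i) follows from \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
	Let $f$ be in $\mathscr{H}^\infty$. The set $U'=\{\xi u:|\xi|\leq1,\ u\in U\}$ has $K(U')=K(U)$. Choose $r>0$ with $rK(U)\leq c$, and fix a $\chi$ at which the conclusion of Fatou's theorem holds for $f$ in $\Gamma_r(U')$. By Theorem~\ref{thm:main}~(i), almost every $\chi$ will do. The set
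	\[\Omega=\Big\{\xi\in\mathbb{C}\,:\,\inf_{u\in U}\inf_{j\geq1}\mre(1+\xi u_j)>0\Big\}\]
	is open and convex, and it contains both $\varepsilon$ and the disc $|\xi|\leq r$.

	For $\sigma>0$ and $u$ in $U$, the functions $\xi\mapsto f_\chi^{(d)}(\sigma(1+\xi u))$ are analytic in $\Omega$. They are Poisson integrals of conditional expectations of $f^\ast$, so they are bounded by $\|f\|_\infty$. As they converge on the disc when $d\to\infty$, Vitali's theorem shows that they converge throughout $\Omega$ to an analytic function with the same bound. In particular, $f_\chi$ is defined on $\Gamma_\varepsilon(U)$.

	Finally, let $\sigma_k\to0^+$ and let $u^{(k)}$ be any sequence in $U$. The functions
	\[\xi\mapsto f_\chi\big(\sigma_k(1+\xi u^{(k)})\big)-f^\ast(\chi)\]
	are uniformly bounded in $\Omega$ and tend to $0$ on the disc. By Vitali's theorem once more, they tend to $0$ at $\xi=\varepsilon$.
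\end{proof}

\section{Cones in which Fatou's theorem fails}\label{sec:counter}
Both counterexamples are built from disjoint blocks of primes. The primes in the $k$th block are raised to powers so large that the block takes effect only when $\sigma$ is comparable to a prescribed number $\sigma_k$. We will use repeatedly that the variables $\chi_j^{n_j}$ are independent and uniformly distributed on $\mathbb{T}$ for any positive integers $n_j$.

We first check that the failure of type $2$ survives exponentiation.

\begin{lemma}\label{lem:exp}
	Suppose that $U$ is bounded and that $K(U)=\infty$. If $\varepsilon$ and $t$ are positive and $t\varepsilon|u_j|\leq1$ for all $u$ in $U$ and all $j$, then the set
	\[V=\big\{\big(e^{-t(1+\varepsilon u_j)}\big)_{j\geq1}\,:\,u\in U\big\}\]
	has $K(V)=\infty$.
\end{lemma}
\begin{proof}
	The exponential function is bi-Lipschitz on the closed unit disc. Hence there is a number $L$ such that $|u_j-u_j'|\leq L|v_j-v_j'|$ whenever $v$ and $v'$ correspond to $u$ and $u'$. If $\sum_jc_j^2\leq1$, then (a) and \eqref{eq:gaussK} give
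	\[\E\sup_{u\in U}\sum_jg_jc_j\mre u_j\leq L\,\E\sup_{v\in V}\sum_jc_j\big(g_j\mre v_j+g_j'\mim v_j\big)\leq2LK(V),\]
	and the same bound holds with $\mim u_j$ in place of $\mre u_j$. A symmetric real process satisfies $\E\sup_u|X_u|\leq\E|X_{u^0}|+2\,\E\sup_uX_u$ for any index $u^0$. Using (b), we conclude that $K(U)\leq C(\|u^0\|_{\ell^\infty}+LK(V))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
	Let $\delta=\inf_{u,j}\mre(1+\varepsilon u_j)>0$, and let $t$ and $V$ be as in Lemma~\ref{lem:exp}. Since $|v_j|\leq1$, the constant $K(V)$ remains infinite if finitely many coordinates are discarded. The conditional expectation of $\chi_j$ given the sign of $\mre\chi_j$ is $2/\pi$ times this sign. By Jensen's inequality, the constant is thus also infinite if the random signs are replaced by the variables $\chi_j$.

	We can consequently choose finite sets $I_1,I_2,\ldots$ with $\max I_k<\min I_{k+1}$ and real numbers $c_j$ such that $\sum_{j\in I_k}c_j^2\leq2^{-k}$ and such that
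	\[Z_k(\chi)=\sup_{v\in V}\Big|\sum_{j\in I_k}c_jv_j\chi_j\Big|\qquad\text{has}\qquad\E Z_k\geq k+\sum_{l<k}\sum_{j\in I_l}|c_j|.\]
	Changing $\chi_j$ alters $Z_k$ by at most $2|c_j|$. By the Efron--Stein inequality, the variance of $Z_k$ is at most $2^{1-k}$.

	We next select numbers $\sigma_k\leq\sigma_{k-1}/2$, starting from $\sigma_0=1$, and put $n_j=\lceil t/(\sigma_k\lambda_j)\rceil$ for $j$ in $I_k$. Since $n_j\sigma_k\lambda_j\to t$ as $\sigma_k\to0^+$, we may take $\sigma_k$ so small that
	\begin{equation}\label{eq:close}
		\sum_{j\in I_k}|c_j|\,\Big|p_j^{-n_j\sigma_k(1+\varepsilon u_j)}-e^{-t(1+\varepsilon u_j)}\Big|\leq1
	\end{equation}
	for every $u$ in $U$, and also so small that
	\begin{equation}\label{eq:damped}
		\sum_{j\in I_k}|c_j|\,e^{-\delta t\sigma_{k-1}/\sigma_k}\leq2^{-k}.
	\end{equation}
	By Khintchine's inequality, the Dirichlet series
	\[f(s)=\sum_{k=1}^\infty\sum_{j\in I_k}c_jp_j^{-n_js}\]
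	belongs to $\mathscr{H}^q$ for every $q<\infty$. If $\sigma\geq\sigma_{k-1}$, then \eqref{eq:damped} shows that the terms of $f_\chi(\sigma(1+\varepsilon u))$ from the $k$th block have absolute sum at most $2^{-k}$. In particular, $f_\chi$ converges absolutely throughout the cone.

	Chebyshev's inequality and the Borel--Cantelli lemma show that, for almost every $\chi$, the value of $Z_k$ at $(\chi_j^{n_j})_{j\in I_k}$ is at least $\E Z_k-1$ for all large $k$. At $\sigma=\sigma_k$, we estimate the earlier blocks trivially, the $k$th block by \eqref{eq:close}, and the later blocks by \eqref{eq:damped}. We obtain
	\[\sup_{u\in U}|f_\chi(\sigma_k(1+\varepsilon u))|\geq(\E Z_k-1)-1-\sum_{l<k}\sum_{j\in I_l}|c_j|-1\geq k-3\]
	for all large $k$.
\end{proof}

To obtain a bounded example, we multiply each block by a polynomial that is small wherever the preceding blocks are large.

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
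	If the dimension is finite, then $U_{\mathscr{A}}$ has type $2$ and Theorem~\ref{thm:bounded} applies. Assume that it is infinite, and identify each prime with its index. Subsets of shattered sets are shattered, so there are shattered sets $I_1,I_2,\ldots$ with $|I_k|=2^k$ and $\max I_k<\min I_{k+1}$.

	We will choose numbers $\sigma_k\leq\sigma_{k-1}/k$ inductively, starting from $\sigma_0=1$. Put $n_j=\lceil1/(\sigma_k\lambda_j)\rceil$ for $j$ in $I_k$ and
	\[G_k(z)=2^{-k}\sum_{j\in I_k}z_j^{n_j}.\]
	The function $(1-|G_k|^2)\prod_{j\in I_k}z_j^{n_j}$ agrees on the torus with an analytic polynomial $\Phi_k$. Define
	\[B_k=\prod_{l<k}\Phi_l\qquad\text{and}\qquad F_k=\sum_{l\leq k}B_lG_l^2.\]
	On the torus we have $|B_lG_l^2|=|B_l|-|B_{l+1}|$. It follows that $(F_k)$ converges there, pointwise and boundedly, to the boundary function $f^\ast$ of some $f$ in $\mathscr{H}^\infty$.

	The maximum principle gives $|B_l|\leq1$ on the closed polydisc. Suppose that $\bs=\sigma(1+\varepsilon u)$ with $u$ in $U_{\mathscr{A}}$, and that $z_j=\chi_jp_j^{-s_j}$. Then $|z_j^{n_j}|\leq e^{-\sigma/\sigma_l}$ for $j$ in $I_l$. Hence $f_\chi(\bs)$ exists and equals $\sum_lB_l(z)G_l(z)^2$. If $\sigma=\sigma_k$, then the terms with $l>k$ contribute at most $\sum_{l>k}e^{-2l}$.

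	The polynomials $F_{k-1}$ and $B_k$ are determined before $\sigma_k$ is chosen. We may therefore take $\sigma_k$ so small that, when $\sigma=\sigma_k$, each of the quantities
	\[|F_{k-1}(z)-F_{k-1}(\chi)|,\qquad|B_k(z)-B_k(\chi)|,\qquad\max_{j\in I_k}\big|z_j^{n_j}-\chi_j^{n_j}e^{-1-\varepsilon u_j}\big|\]
	is at most $1/k$ for all $\chi$ and $u$. With this choice,
	\begin{equation}\label{eq:difference}
		f_\chi(\sigma_k(1+\varepsilon u))-f^\ast(\chi)=B_k(\chi)G_k(z)^2+o(1)
	\end{equation}
	as $k\to\infty$, for every $\chi$ and uniformly in $u$.

	Given $\chi$ and $k$, we use that $I_k$ is shattered to pick $u$ in $U_{\mathscr{A}}$ such that, for $j$ in $I_k$, we have $u_j=1$ exactly when $\mre\chi_j^{n_j}<0$. Up to an error of at most $1/k$, the number $\mre G_k(z)$ is then an average of $2^k$ independent bounded random variables with the common mean
	\[b=\frac{e^{-1}-e^{-1-\varepsilon}}{\pi}>0.\]
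	By Chebyshev's inequality and the Borel--Cantelli lemma, it tends to $b$ for almost every $\chi$. Moreover, $|G_l(\chi)|<1$ almost everywhere and $\|G_l\|_2^2=2^{-l}$, so
	\[\beta(\chi)=\lim_{k\to\infty}|B_k(\chi)|=\prod_{l=1}^\infty\big(1-|G_l(\chi)|^2\big)\]
	is positive almost everywhere. We conclude from \eqref{eq:difference} that
	\[\limsup_{\sigma\to0^+}\sup_{u\in U_{\mathscr{A}}}\big|f_\chi(\sigma(1+\varepsilon u))-f^\ast(\chi)\big|\geq b^2\beta(\chi)>0\]
	for almost every $\chi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOS2019}
A.~Aleman, J.-F. Olsen, and E.~Saksman, \emph{Fatou and brothers Riesz theorems in the infinite-dimensional polydisc}, J. Anal. Math. \textbf{137} (2019), 429--447.

\bibitem{Bayart2002}
F.~Bayart, \emph{Hardy spaces of Dirichlet series and their composition operators}, Monatsh. Math. \textbf{136} (2002), no.~3, 203--236.

\bibitem{BK2025}
O.~F. Brevig and A.~Kouroupis, \emph{Carlson's theorem and vertical limit functions}, arXiv preprint, October 2025.

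\bibitem{HLS1997}
H.~Hedenmalm, P.~Lindqvist, and K.~Seip, \emph{A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J. \textbf{86} (1997), no.~1, 1--37.

\bibitem{IHV2020}
P.~Ivanisvili, R.~van Handel, and A.~Volberg, \emph{Rademacher type and Enflo type coincide}, Ann. of Math. (2) \textbf{192} (2020), no.~2, 665--678.

\bibitem{LT1991}
M.~Ledoux and M.~Talagrand, \emph{Probability in Banach spaces}, Springer, Berlin, 1991.

\bibitem{Pisier1984}
G.~Pisier, \emph{Remarques sur les classes de Vapnik--\v{C}ervonenkis}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{20} (1984), no.~4, 287--298.

\bibitem{SS2009}
E.~Saksman and K.~Seip, \emph{Integral means and boundary limits of Dirichlet series}, Bull. Lond. Math. Soc. \textbf{41} (2009), no.~3, 411--422.

\bibitem{SS2016}
E.~Saksman and K.~Seip, \emph{Some open questions in analysis for Dirichlet series}, Recent progress on operator theory and approximation in spaces of analytic functions, Contemp. Math., vol.~679, Amer. Math. Soc., Providence, RI, 2016, pp.~179--191.

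\bibitem{Stein1970}
E.~M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Stud., vol.~63, Princeton University Press, Princeton, NJ, 1970.

\bibitem{SZL2026}
J.~Sun, C.~Zu, and Y.~Lu, \emph{Radial convergence along decreasing coordinate radii in $H^\infty(\mathbb{T}^\infty)$}, arXiv:2608.03164.

\bibitem{Zygmund}
A.~Zygmund, \emph{Trigonometric series}, second ed., Cambridge University Press, Cambridge, 1959.

\end{thebibliography}

\end{document}
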